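# Low Riesz energy on spheres by random thinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrán and Etayo bounded the second-order term of the minimal Riesz 2-energy on odd-dimensional spheres by lifting a determinantal point process from complex projective space. We give a short elementary proof of their theorem: choose independent uniform points, and discard each point that is close to an earlier one. The expected energy is found by summing two geometric series. The argument gives a strictly better constant in every odd dimension $D\ge3$, and it holds for all large numbers of points rather than along a subsequence.

## 1. Introduction

Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^D\subset\mathbb R^{D+1}$, and let $0<s<D$. Put

$$
\mathcal E(n)=\min_{x_1,\dots,x_n\in\mathbb S^D}\ \sum_{i\ne j}\|x_i-x_j\|^{-s},
\qquad
V=\int\|x-y\|^{-s}\,d\sigma(y),
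$$

and

$$
C_{s,D,n}=\frac{Vn^2-\mathcal E(n)}{n^{1+s/D}} .
$$

### Known results

By work of Wagner, Kuijlaars–Saff and others, $C_{s,D,n}$ stays between two positive constants; see [KS] and [BHS, Chapter 6]. This was recently extended to compact homogeneous submanifolds, with unspecified constants [BGHM].

The best explicit lower bounds on $C_{s,D,n}$ in general dimension have come from determinantal point processes. For $s=2$, the harmonic ensemble of Beltrán, Marzo and Ortega-Cerdà [BMO] gives a constant that tends to $2/e^2$ as $D\to\infty$. Beltrán and Etayo improved this in odd dimensions.

**Theorem A** ([BE, Theorem 1.1]). *Let $d\ge1$ and $D=2d+1$. Then*

$$
\limsup_{n\to\infty}C_{2,D,n}\ \ge\ b_d:=
\frac{3^{1-2/D}\,(2d-1)^{1-2/D}\,(2d+1)\,\Gamma(d-\frac12)^{2-2/D}}
{2^{4-2/D}\,(d!)^{2-4/D}},
$$

*and $b_d\to 3/(4e)$ as $d\to\infty$.*

Their proof constructs a determinantal process on $\mathbb C^d$, transports it to $\mathbb{CP}^d$, and computes its projective energy. It then places a randomly rotated regular polygon in the Hopf fibre over each point, computes the energies within and between fibres, and optimizes the size of the polygons. I know of no other proof, and of no better bound for this case.

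### What is new

Let $\mathbb B^D$ be the unit ball of $\mathbb R^D$, let $e_1$ be a unit vector, and set

$$
\kappa=\frac{\operatorname{vol}(\mathbb B^D)}{\operatorname{vol}(\mathbb S^D)},
\qquad
a=\frac{\operatorname{vol}\big(\mathbb B^D\cap(\mathbb B^D+e_1)\big)}{\operatorname{vol}(\mathbb B^D)} .
$$

**Theorem 1.** *For every $D\ge1$ and $0<s<D$,*

$$
\liminf_{n\to\infty}C_{s,D,n}\ \ge\ \Big(\frac{D}{D-s}-\frac{1-a}{2-a}\Big)\kappa^{s/D}
\ \ge\ \Big(\frac{D}{D-s}-\frac12\Big)\kappa^{s/D}.
$$

Section 2 proves Theorem 1 using only elementary probability and the fact that small balls are nearly Euclidean. It needs no determinantal process, projective space, fibration, equal-area partition or optimization. Section 3 checks that the constant exceeds $b_d$ for every $d$, which proves Theorem A. For $s=2$ the values are as follows, where we use the first bound of Theorem 1 for $D=3$ and the second otherwise.

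| $D$ | $3$ | $5$ | $7$ | $\to\infty$ |
|---|---|---|---|---|
| Theorem A ($\limsup$) | 0.9208 | 0.5529 | 0.4649 | $3/(4e)\approx0.2759$ |
| Theorem 1 ($\liminf$) | 0.9224 | 0.5740 | 0.5189 | $1/2$ |

Section 4 shows that the same proof also strengthens the second main theorem of [BE], on Green energy.

The random set we use is classical. It is the infinite-intensity case of Matérn's type II hard-core process [M], also called ghost random sequential addition, and its pair density in Euclidean space is known [M, TS]. We rederive the formula below. The averaging over subsets in Step 2 is the standard argument from the theory of the transfinite diameter. The new observation is that this process is enough for the energy problem.

## 2. Proof of Theorem 1

Write $M=\mathbb S^D$ and $K(x,y)=\|x-y\|^{-s}$, and let $\operatorname{dist}$ denote geodesic distance. We use only that $M$ is a compact connected $D$-dimensional Riemannian manifold with a transitive isometry group, and that $K$ is a symmetric kernel satisfying

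$$
K\ge0,\qquad \int K(x,y)\,d\sigma(y)=V<\infty\ \text{ for all }x,\qquad
K(x,y)\sim\operatorname{dist}(x,y)^{-s},
\tag{1}
$$

the last uniformly as $\operatorname{dist}(x,y)\to0$.

### Step 1. Thinning

Fix $n\ge2$. Choose $\rho$ so that the closed ball $B_x$ of centre $x$ and geodesic radius $\rho$ has $\sigma(B_x)=1/n$. Define the relative overlap

$$
\alpha(x,y)=n\,\sigma(B_x\cap B_y)\in[0,1].
$$

Then $\sigma(B_x\cup B_y)=(2-\alpha(x,y))/n$, and Fubini's theorem gives

$$
n\int\alpha(x,y)\,d\sigma(y)=n^2\int_{B_x}\sigma(B_z)\,d\sigma(z)=1.
\tag{2}
$$

Let $X_1,X_2,\dots$ be an infinite sequence of independent points with law $\sigma$. **Keep $X_i$ if no earlier point, kept or not, lies in $B_{X_i}$.** Let $S$ be the set of kept points and $N=|S|\ge1$. Then

$$
\mathbb E N=\sum_{i\ge1}\Big(1-\frac1n\Big)^{i-1}=n .
$$

In particular $S$ is almost surely finite.

Let $i<j$, and condition on $X_i=x$ and $X_j=y$. Both points are kept exactly when $y\notin B_x$, the points before $X_i$ avoid $B_x\cup B_y$, and the points strictly between $X_i$ and $X_j$ in the sequence avoid $B_y$. For $y\notin B_x$, the sum of these conditional probabilities is

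$$
\sum_{i<j}\Big(1-\frac{2-\alpha}{n}\Big)^{i-1}\Big(1-\frac1n\Big)^{j-i-1}=\frac{n^2}{2-\alpha},
\qquad \alpha=\alpha(x,y).
$$

Counting ordered pairs doubles this. So for every symmetric measurable $f\ge0$,

$$
\mathbb E\sum_{\substack{x,y\in S\\ x\ne y}}f(x,y)
=n^2\iint_{y\notin B_x} f(x,y)\Big(1+\frac{\alpha}{2-\alpha}\Big)\,d\sigma(y)\,d\sigma(x).
\tag{3}
$$

Take $f=1$. Since $\alpha/(2-\alpha)\le\alpha$, equation (2) gives $\mathbb E[N(N-1)]\le(n^2-n)+n=n^2$. Therefore

$$
\mathbb E(N-n)^2\le n .
\tag{4}
$$

Now take $f=K$. The energy $H(S)=\sum_{x\ne y\in S}K(x,y)$ satisfies

$$
\mathbb E H(S)=Vn^2-n\int(P-Q)\,d\sigma,
\tag{5}
$$

where

$$
P(x)=n\int_{B_x}K(x,y)\,d\sigma(y),
\qquad
Q(x)=n\int_{M\setminus B_x}K(x,y)\,\frac{\alpha}{2-\alpha}\,d\sigma(y).
$$

Here $P$ is the energy saved by excluding close pairs, and $Q$ is the cost of the surplus of pairs just beyond distance $\rho$.

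### Step 2. Passing to exactly $n$ points

Let $\Delta(m)=Vm^2-\mathcal E(m)$, so that $\Delta(1)=V\ge0$.

Adding a uniform random point to an optimal configuration shows that $\mathcal E(m+1)\le\mathcal E(m)+2mV$. Hence $\Delta$ is nondecreasing, and so nonnegative.

For $m\ge n$, taking a random $n$-point subset of an optimal $m$-point configuration shows that

$$
\mathcal E(n)\le\frac{n(n-1)}{m(m-1)}\,\mathcal E(m)\le\frac{n^2}{m^2}\,\mathcal E(m).
$$

Hence $\Delta(m)\le(m/n)^2\Delta(n)$ for $m\ge n$.

Together these facts give $\Delta(m)\le(1+|m-n|/n)^2\Delta(n)$ for all $m\ge1$. Put $m=N$ and take expectations, using (4) and the Cauchy–Schwarz inequality. Since $\mathcal E(N)\le H(S)$ and $\mathbb EN^2\ge n^2$, we obtain from (5)

$$
(1+n^{-1/2})^2\,\Delta(n)\ \ge\ \mathbb E\Delta(N)\ \ge\ Vn^2-\mathbb EH(S)\ =\ n\int(P-Q)\,d\sigma .
\tag{6}
$$

### Step 3. Estimating $P$ and $Q$

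Let $n\to\infty$, so that $\rho\to0$. In normal coordinates at $x$, distances and volumes in the ball of radius $3\rho$ agree with the Euclidean ones up to a factor $1+o(1)$, uniformly in $x$. Thus $1/n\sim\kappa\rho^D$. Also, $P(x)$ is the mean of $K(x,\cdot)$ over $B_x$, so

$$
P(x)\sim\frac{D}{\rho^D}\int_0^\rho r^{D-1-s}\,dr=\frac{D}{D-s}\,\rho^{-s}.
$$

The relative overlap of two equal Euclidean balls decreases as their centres move apart, and it equals $a$ when the distance equals the radius. Consequently, uniformly,

$$
\alpha(x,y)\ge a-o(1)\ \text{ for }y\in B_x,
\qquad
\alpha(x,y)\le a+o(1)\ \text{ for }y\notin B_x .
$$

By (2), the first inequality gives $n\int_{M\setminus B_x}\alpha\,d\sigma(y)\le1-a+o(1)$. The second gives $2-\alpha\ge2-a-o(1)$ outside $B_x$. Finally, only points with $\rho<\operatorname{dist}(x,y)\le2\rho$ contribute to $Q(x)$, and there $K(x,y)\le(1+o(1))\rho^{-s}$. Hence

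$$
Q(x)\le\Big(\frac{1-a}{2-a}+o(1)\Big)\rho^{-s}.
$$

Insert both estimates in (6) and use $\rho^{-s}\sim(\kappa n)^{s/D}$:

$$
\Delta(n)\ge\Big(\frac{D}{D-s}-\frac{1-a}{2-a}-o(1)\Big)\kappa^{s/D}\,n^{1+s/D}.
$$

Since $(1-a)/(2-a)\le1/2$, Theorem 1 follows. $\qquad\blacksquare$

## 3. Proof of Theorem A

It remains to compare the constants. Let $s=2$ and $D=2d+1$, and put

$$
u_d=4^{-d}\binom{2d}{d},\qquad w_d=\frac{\sqrt\pi}{3}\,D\,d!\,.
$$

We have $\Gamma(d-\frac12)=2\sqrt\pi\,d!\,u_d/(D-2)$. The formulas $\operatorname{vol}(\mathbb B^D)=\pi^{D/2}/\Gamma(d+\frac32)$ and $\operatorname{vol}(\mathbb S^D)=2\pi^{d+1}/d!$ give $\kappa=1/(\pi Du_d)$. Substituting in the definition of $b_d$,

$$
b_d=\frac{3\pi}{4}\cdot\frac{Du_d^2}{D-2}\cdot w_d^{2/D}\,\kappa^{2/D}.
\tag{7}
$$

By Stirling's formula, $u_d^2\sim1/(\pi d)$, $w_d^{2/D}\sim d/e$ and $\kappa^{2/D}\to1$. So $b_d\to3/(4e)$.

**The case $d=1$.** Two unit balls in $\mathbb R^3$ with centres at distance $1$ overlap in volume $2\pi\int_{1/2}^1(1-z^2)\,dz=5\pi/12$. Thus $a=5/16$, and

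$$
\frac{D}{D-2}-\frac{1-a}{2-a}=\frac{70}{27}>2.59>\frac{9\pi^{4/3}}{16}=\frac{b_1}{\kappa^{2/3}},
$$

since $9\pi^{4/3}/16=2.5881\ldots$

**The case $d\ge2$.** We claim that

$$
Du_d^2\le\frac{45}{64},\qquad w_d\le\Big(\frac{3(D+2)}{10}\Big)^{D/2}.
\tag{8}
$$

For $d=2$ the first is an equality, and the second holds because $w_2<6<2.1^{5/2}$. When $d$ increases by one, $Du_d^2$ is multiplied by $D(D+2)/(D+1)^2<1$, and $w_d$ is multiplied by $(D+1)(D+2)/(2D)$. The claimed bound for $w_d$ is multiplied by

$$
\frac{3(D+4)}{10}\Big(1+\frac2{D+2}\Big)^{D/2}
\ \ge\ \frac{3(D+4)(D+1)}{5(D+2)}
\ \ge\ \frac{(D+1)(D+2)}{2D}.
$$

Here we used Bernoulli's inequality, and then $6D(D+4)\ge5(D+2)^2$, which is equivalent to $D(D+4)\ge20$. This proves (8) by induction. By (7) and (8),

$$
\frac{b_d}{\kappa^{2/D}}\le\frac{81\pi}{512}\cdot\frac{D+2}{D-2}
<\frac12\cdot\frac{D+2}{D-2}=\frac{D}{D-2}-\frac12 .
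$$

In both cases Theorem 1 gives

$$
\liminf_{n\to\infty}C_{2,2d+1,n}>b_d,
$$

which implies Theorem A. $\qquad\blacksquare$

## 4. The Green energy theorem

Let $d\ge2$. Give $\mathbb{CP}^d$ the Fubini–Study metric, with volume $\pi^d/d!$, and let $G$ be its mean-zero Green function. Write $\mathcal E_G(n)=\min\sum_{i\ne j}G(x_i,x_j)$, the minimum being over $n$-point configurations, and put

$$
c_d=\frac{(d-1)!}{4\pi^d(d-1)}=\frac1{(2d-2)\operatorname{vol}(\mathbb S^{2d-1})}.
$$

The second main theorem of [BE] states that

$$
\liminf_{n\to\infty}\frac{\mathcal E_G(n)}{n^{2-1/d}}\le-\frac{(d!)^{1-1/d}}{4\pi^d(d-1)}=-\frac{d}{(d!)^{1/d}}\,c_d .
\tag{9}
$$

For $d\ge4$ this was improved in [ADGMS] using another determinantal process. The argument of Section 2 gives the following.

**Corollary 2.** *For every $d\ge2$,*

$$
\limsup_{n\to\infty}\frac{\mathcal E_G(n)}{n^{2-1/d}}\le-\Big(d-\frac12\Big)c_d .
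$$

*Proof.* The Green function is symmetric and continuous off the diagonal. It has the standard Newtonian singularity $G(x,y)\sim c_d\operatorname{dist}(x,y)^{2-2d}$; see, for example, [BTL, Section 2]. In particular $G+A\ge0$ for some constant $A>0$.

The kernel $K=(G+A)/c_d$ on $M=\mathbb{CP}^d$ satisfies (1) with $D=2d$, $s=2d-2$ and $V=A/c_d$. Here $\kappa=\operatorname{vol}(\mathbb B^{2d})/\operatorname{vol}(M)=1$ and $D/(D-s)=d$. Section 2 therefore gives

$$
\frac{An-\mathcal E_G(n)}{c_d}=\Delta(n)\ge\Big(d-\frac12-o(1)\Big)n^{2-1/d}.
$$

Since $An=o(n^{2-1/d})$, the result follows. $\qquad\blacksquare$

This is strictly stronger than (9), because $d/(d!)^{1/d}\le d/\sqrt2<d-\frac12$ for $d\ge2$. In the other direction, [BTL, Theorem 1.1] gives

$$
\liminf_{n\to\infty}\frac{\mathcal E_G(n)}{n^{2-1/d}}\ge-\frac{2d^2}{d+1}\,c_d .
$$

So the constant in Corollary 2 is within a factor of $2$ of the best possible for every $d\ge2$.
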